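# Squarefree values of random polynomials: the Gaussian mixture law in a power range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E_P(x)$ be the error in the count of squarefree values $P(n)$, $n\le x$, of a random integer polynomial of degree $d$ and height at most $H$. Simhi proved that $x^{-1/4}E_P(x)$ tends to a Gaussian mixture when $d$ is fixed and $\log x=o(\log H)$. We prove this law under the weaker condition $\log x=o(d\log H)$, for $x\le H^{2-\varepsilon}$ and $d\le H^{1/10}$. In particular it holds throughout $x\le H^{2-\varepsilon}$ if $d\to\infty$, however slowly. For fixed $d$ and $x\le H^\alpha$ it holds up to an error $O((\alpha/d)^{1/4})$. We also give the random variance explicitly, and identify the finite-dimensional limits as those of a mixture of fractional Brownian motions.

## 1. Introduction

Let $P=\sum_{j\le d}a_jt^j$ be uniform among the integer polynomials of degree exactly $d$ with all $|a_j|\le H$. Let $\rho_P(q)$ be its number of roots modulo $q$, and put
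$$E_P(x)=\sum_{n\le x}\mu^2(P(n))-\mathfrak S_Px,\qquad \mathfrak S_P=\prod_p\Big(1-\frac{\rho_P(p^2)}{p^2}\Big).$$

### Previous results

The following results are all for fixed $d$.

* Browning and Shparlinski [BS] proved $E_P(x)\ll x^{1-\delta}$ on average, for $d\ge4$ and $x$ a power of $H$ below $H^{1/(d-3)}$. Jelinek [J] obtained an exponent of size about $3/d$.
* Sofos [So] proved $\mathbb E\,E_P(x)^2\sim\gamma_0\sqrt x$, with $\gamma_0=0.192\ldots$, for $d\ge3$ and $x\le H^{1/(d+3)-\varepsilon}$. He asked for the limit law.
* Simhi [Si] proved that for $x=H^{o(1)}$, $x^{-1/4}E_P(x)$ converges to a Gaussian mixture, jointly with $(P\bmod p^2)_p$. His $m$th moment requires $H\ge x^{C_dm^2}$. This work builds on the theorem of Gorodetsky, Mangerel and Rodgers [GMR] on squarefree integers in intervals of length $X^{o(1)}$.

To my knowledge, no limit law was known with $x$ a fixed power of $H$.

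### New results

Let $G=G_d$ be a polynomial of degree at most $d$ with independent Haar-distributed coefficients in $\widehat{\mathbb Z}$. For each prime $p$, let $Z_p$ be its zero set modulo $p^2$, and let $N_p$ be its number of simple roots modulo $p$. Equivalently, $N_p$ counts the classes modulo $p$ containing exactly one point of $Z_p$. Put
$$\delta_p=1-|Z_p|/p^2,\qquad T_p(\sigma)=\sum_{\nu\in Z_p}e(-\sigma\nu),\qquad e(s)=e^{2\pi is}.$$
For coprime $\lambda,a\ge1$ with $a$ squarefree, define
$$M_p(\lambda,a)=\Big(1-\frac1p\Big)\times\begin{cases}\delta_p^2+N_p/p,&p\nmid a\lambda,\\ \delta_p^2,&p\mid\lambda,\\ \frac1{p-1}\sum_{u=1}^{p-1}\big|T_p\big(\lambda(a/p)u^2/p\big)\big|^2,&p\mid a.\end{cases}$$
Summing over such pairs, set
$$C(G)=\frac1\pi\sum_{\lambda,a}\lambda^{-3/2}a^{-5/2}\prod_pM_p(\lambda,a).\tag{1.1}$$
Almost sure convergence is proved in §5. Let $B$ be fractional Brownian motion with Hurst index $1/4$, independent of $G$. Thus $B(0)=0$ and $\mathbb E(B(t)-B(t'))^2=|t-t'|^{1/2}$.

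**Theorem 1.** *Fix $0<\varepsilon<1$. Take any sequence of triples $(x,d,H)$ with*
$$x\to\infty,\qquad x\le H^{2-\varepsilon},\qquad 1\le d\le H^{1/10},\tag{1.2}$$
*and put $\theta=\limsup\frac{\log x}{d\log H}$. Fix $q\ge1$, $z\ne0$, and finitely many $t_i\in[0,1]$ and $\beta_i\in\mathbb R$. For each triple let $\mathcal A$ be any union of residue classes of polynomials modulo $q$. Then*
$$\limsup\Big|\mathbb P\Big(P\in\mathcal A,\ \sum_i\beta_i\frac{E_P(t_ix)}{x^{1/4}}\le z\Big)-\mathbb P\Big(G\in\mathcal A,\ \sqrt{C(G)}\sum_i\beta_iB(t_i)\le z\Big)\Big|\le c_\varepsilon\theta^{1/4},$$
*where $c_\varepsilon$ depends only on $\varepsilon$.*

For fixed $d$ and $x=H^{o(1)}$ we have $\theta=0$. So Theorem 1 contains Simhi's limit law and identifies his variance with (1.1). For fixed $d$ and $x\le H^\alpha$, with $\alpha\le2-\varepsilon$, the error is at most $c_\varepsilon(\alpha/d)^{1/4}$.

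**Corollary 2.** *Assume (1.2).*

*(a) If $d\to\infty$, at any rate, then the finite-dimensional distributions of $(x^{-1/4}E_P(tx))_{0\le t\le1}$ converge to those of $\sqrt{C_\infty}\,B$. Here $C_\infty$ is the limit in law of $C(G_d)$, taken independent of $B$. The limit is not Gaussian.*

*(b) There is $d_0(\varepsilon)$ such that $x^{-1/4}E_P(x)$ is tight whenever $d\ge d_0(\varepsilon)$. In particular this holds for each such fixed $d$.*

For large fixed $d$, part (b) extends the range in which $E_P(x)$ is known to be typically $O(x^{1/4})$ from $H^{1/(d+3)-\varepsilon}$ to $H^{2-\varepsilon}$.

When both $d$ and $\alpha>0$ are fixed, we prove only the approximation in Theorem 1, not exact convergence. We also do not prove tightness in path space.

### Method

In our range the relevant moduli far exceed $H$, so the coefficients do not equidistribute. There are also real dependencies: if $P(1)=0$, then $n-1$ divides $P(n)$ for every $n$. We show that, after a negligible smoothing, every dependency is detected by an integer polynomial of small height. We delete the few affected terms, and the moments of what remains agree *exactly* with those of the local model.

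The recurrence argument in Lemma 3 adapts one of Konyagin [K]; see also [BV]. Polynomials of small height also appear as obstructions in [BS]. The digit argument in §3 is in the spirit of [FK]. Pairing of frequencies and the fractional Brownian limit come from [GMR], which builds on [N]. The local model, the conditioning on small primes and the use of conditional moments follow [Si]. No result of these papers is assumed.

### Conventions

Passing to subsequences, we assume that $\alpha=\lim\log x/\log H$ exists, and that $d$ is constant or tends to infinity. Implied constants may depend on fixed parameters, but never on $x,d,H$. The letter $k$ denotes a squarefree integer, $\tau$ is the divisor function, and $\omega$ counts prime factors. Let $\mathcal N$ be an independent standard normal variable, with moments $\mu_j$.

Put $\varphi=\sum_i\beta_i1_{(0,t_i]}$ and $\varphi_n=\varphi(n/x)1_{n>x^{1/5}}$. Up to a deterministic $o(1)$, the statistic in Theorem 1 is
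$$X=x^{-1/4}\sum_n\varphi_n\big(\mu^2(P(n))-\mathfrak S_P\big).$$

## 2. Exact equidistribution of values

Put $\eta=H^{-1+\varepsilon/4}$, so that
$$\eta\le H^{-3/4},\qquad\eta\le x^{-1/2-\varepsilon/8}.\tag{2.1}$$
Let $\eta_j=\eta$ for $j\le\log H$, and $\eta_j=H^{-1/2}$ otherwise. Take independent random integers $a_j'$, independent of $P$, with the Fejér law
$$\mathbb P(a_j'=n)=\eta_j\Big(\frac{\sin\pi\eta_jn}{\pi\eta_jn}\Big)^2,\qquad\mathbb E\,e(sa_j')=\max(0,1-\|s\|/\eta_j).$$
Put $\tilde P=\sum_{j\le d}(a_j+a_j')t^j$. Shifting $a_j$ by $n$ changes its law by $O(\min(1,|n|/H))$ in total variation. Hence
$$d_{\rm TV}(P,\tilde P)\ll\sum_{j\le d}\frac{\log H}{\eta_jH}=o(1).\tag{2.2}$$
For any homomorphism $\psi$ from the integer polynomials of degree at most $d$ to $\mathbb R/\mathbb Z$,
$$\mathbb E\,e(\psi(\tilde P))=0\quad\text{unless }\|\psi(t^j)\|<\eta_j\text{ for all }j\le d.\tag{2.3}$$
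In particular, $\tilde P$ is exactly uniform modulo every integer up to $H^{1/2}$.

Let $\mathcal R(D,h)$ be the set of primitive polynomials in $\mathbb Z[t]$ with degree between $1$ and $D$ and height at most $2^D(D+1)h$.

**Lemma 3.** *Let $D\ge m\ge1$, $h\ge1$ and $0<\eta'<1/((D+1)h)$. Let $n_1,\dots,n_m\in\mathbb Z$ and $q_1\cdots q_m\le h^D$. Let $\mathcal M$ be the image of $\mathbb Z[t]$ under $F\mapsto(F(n_i)\bmod q_i)_{i\le m}$. The number of nonzero homomorphisms $\chi:\mathcal M\to\mathbb R/\mathbb Z$ with $\|\chi(t^j)\|\le\eta'$ for $0\le j\le2D$ is at most*
$$\sum_{R\in\mathcal R(D,h)}\Big\lfloor((D+2)\eta')^{\deg R}\prod_{i\le m}(q_i,R(n_i))\Big\rfloor.$$

*Proof.* Division by $\prod(t-n_i)$ shows that $1,t,\dots,t^{m-1}$ generate $\mathcal M$ as a group. By pigeonhole, some nonzero $F$ of degree at most $D$ and height at most $h$ maps to $0$ in $\mathcal M$.

Given $\chi$, let $s_j\in[-\eta',\eta']$ be the rational number representing $\chi(t^j)$. Define a $\mathbb Q$-linear functional on polynomials of degree at most $2D$ by $s(t^j)=s_j$. It is nonzero. If $\deg(t^jF)\le2D$, then $s(t^jF)$ is an integer of absolute value at most $(D+1)h\eta'<1$, so it vanishes. Thus $s$ factors through $\mathbb Q[t]/(F)$, and so extends to $\mathbb Q[t]$.

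The largest ideal in $\ker s$ is generated by a primitive divisor $R$ of $F$, of degree $r\ge1$. Mignotte's bound says that a divisor of $F$ in $\mathbb Z[t]$ of degree $r$ has height at most $2^r\|F\|_2$. So $R\in\mathcal R(D,h)$. Since $\chi(t^jR)=0$ for $j<m$, the character $\chi$ lies in the dual group $\Xi$ of $\mathcal M/R\mathcal M$. Moreover
$$|\Xi|=|\ker(R:\mathcal M\to\mathcal M)|\le\prod_i(q_i,R(n_i)).$$

Now fix an $R$ that arises in this way. The vectors in $\mathbb R^r$ congruent modulo $1$ to $(\chi'(t^j))_{j<r}$, for some $\chi'\in\Xi$, form a lattice $\Lambda$ of covolume at least $1/|\Xi|$. Each $\chi$ leading to $R$ is determined by the point $(s_j)_{j<r}\in\Lambda\cap[-\eta',\eta']^r$.

For one such $\chi$, the $r$ vectors $(s_{i+j})_{j<r}$, $0\le i<r$, also lie in this set. They are linearly independent, since otherwise $\ker s$ would contain the ideal generated by a nonzero polynomial of degree less than $r$. Hence $\Lambda$ has a fundamental domain inside $[-r\eta'/2,r\eta'/2]^r$. Comparing volumes gives
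$$|\Lambda\cap[-\eta',\eta']^r|\le((r+2)\eta')^r|\Xi|.\qquad\square$$

**Lemma 4.** *Fix $D\ge m$ and $q$. Suppose $H$ is large, $d\ge2D$, $1\le h\le H^{1/2}$ and $q_1\cdots q_m\le h^D$. Put $c=((D+2)q)^{-D}$ and*
$$\Gamma_R=\eta^{\deg R}\prod_i(q_i,R(n_i))\qquad(R\in\mathcal R(D,h)).$$

*(a) If $m=1$, each value of $\tilde P(n_1)\bmod q_1$ has probability $\ll q_1^{-1}\big(1+\sum_{R:\,\Gamma_R\ge c}\Gamma_R\big)$.*

*(b) If all $\Gamma_R<c$, then $\big(\tilde P\bmod q,\ (\tilde P(n_i)\bmod q_i)_i\big)$ has exactly the same law as the corresponding vector for $G$.*

*Proof.* Part (a) follows from Fourier inversion, (2.3), and Lemma 3 with $\eta'=\eta$.

For (b), every character of the vector has the form $\psi=\chi_0+\chi$, where $q\chi_0=0$ and $\chi$ factors through $\mathcal M$. It suffices to show that $\mathbb E\,e(\psi(\tilde P))\ne0$ implies $\psi=0$. By (2.3), $q\chi=q\psi$ satisfies $\|q\chi(t^j)\|\le q\eta$ for $j\le2D$. Lemma 3 with $\eta'=q\eta$ gives $q\psi=0$. As $\|\psi(t^j)\|<\eta_j\le1/q$ for all $j$, we get $\psi=0$. $\square$

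We shall use the following facts for primitive $R$ of bounded degree. Since $R$ has at most $\deg R$ roots modulo any prime,
$$\frac1k\sum_{\nu\bmod k}(k,R(\nu))\le(1+\deg R)^{\omega(k)}=k^{o(1)}.\tag{2.4}$$
Also $(k^2,R(\nu))\le(k,R(\nu))^2\le k\,(k,R(\nu))$. Finally, a linear $R$ has at most one root to any modulus.

## 3. Truncating the sieve

Put
$$\kappa=\frac{\varepsilon}{100},\quad y=x^{3/4+3\kappa},\quad r_0=\Big\lceil\frac{124}{\varepsilon}\Big\rceil,\quad D_0=\Big\lceil\frac{2r_0(r_0+2)}{\kappa}\Big\rceil,\quad d_0=2D_0.$$
Throughout §§3–4 we assume that one of the following holds.

* **Case (i):** $\alpha<1/100$. Put $Y=H^{0.23}$ and $\mathcal R_0=\varnothing$.
* **Case (ii):** $\alpha\ge1/100$ and $d\ge d_0$. Put $Y=x^{30/\varepsilon}$ and $h=x^{r_0/D_0}$. Let $\mathcal R_0$ consist of the members of $\mathcal R(D_0,h)$ of degree at most $r_0$. Then $h|\mathcal R_0|\ll x^{\kappa/2}$.

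In both cases $x^2d^2\log H=o(Y)$.

The products of moduli in §§3–4 are at most $\max((yY)^2,x^4)$. In case (i) this is at most $H^{1/2}$, so $\tilde P$ is uniform. In case (ii) it is at most $x^{r_0/2}$, so Lemma 4 applies, and $\Gamma_R=o(1)$ for $R\notin\mathcal R_0$ by (2.1). Hence, for $k\le yY$ and all $\nu,v$,
$$\mathbb P\big(\tilde P(\nu)\equiv v\bmod k^2\big)\ll\frac1{k^2}\Big(1+\sum_{R\in\mathcal R_0}\eta^{\deg R}(k^2,R(\nu))\Big).\tag{3.1}$$

Define $\Delta_k(\nu)=\sum_{n\equiv\nu\,(k^2)}\varphi_n-k^{-2}\sum_n\varphi_n$.

**Lemma 5.** *In probability,*
$$X-x^{-1/4}\sum_{k\le y}\mu(k)\sum_{\nu\bmod k^2}\Delta_k(\nu)1_{k^2\mid P(\nu)}\longrightarrow0.$$

*Proof.* For a set $\mathcal S$ of primes, write $k\mid\mathcal S$ if all prime factors of $k$ lie in $\mathcal S$. Then
$$\Big|1_{\mathcal S=\varnothing}-\sum_{k\le y,\ k\mid\mathcal S}\mu(k)\Big|\le y\,1_{\mathcal S\not\subset[2,Y]}+\sum_{y<k\le yY,\ k\mid\mathcal S}\tau(k).$$
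This is trivial unless $\mathcal S\subset[2,Y]$. In that case the left side vanishes if $\prod_{p\in\mathcal S}p\le y$. Otherwise each $k$ on the left divides some $k$ on the right.

Apply the inequality to $\mathcal S=\{p:p^2\mid P(n)\}$. Apply it also with $n\in\widehat{\mathbb Z}$ and integrate, to treat $\mathfrak S_P$. It then suffices to prove three claims.

1. With probability $1-o(1)$, no $n\in(x^{1/5},x]$ and $p>Y$ satisfy $p^2\mid P(n)$.
2. With probability $1-o(1)$, $xy\sum_{p>Y}\rho_P(p^2)/p^2\le1$.
3. The sum $\sum_{y<k\le yY}\tau(k)\big(\sum_{x^{1/5}<n\le x}1_{k^2\mid P(n)}+x\rho_P(k^2)/k^2\big)$ is $o(x^{1/4})$ in probability.

*Claim 1.* Let $J\le d$. The value of $\sum_{j\le J}a_jn^j$ determines $a_0\bmod n$; given $a_0$, it determines $a_1\bmod n$; and so on, until it determines $a_J$. Each value therefore has probability at most
$$\frac1{2H}\Big(\frac1n+\frac1{2H}\Big)^J.$$
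Taking $J=d$, the probability that some $P(n)$ vanishes is $O(H^{-1}\log x+xH^{-2})=o(1)$.

If $p^2\mid P(n)\ne0$, then $p^2\le2Hn^d$. Take the least $J\ge0$ with $2Hn^J\ge p^2$, so that $J\le d$ and $n^J\le np^2$. The partial sum has at most $6Hn^J/p^2$ possible values in each class modulo $p^2$. Conditioning on the other coefficients gives
$$\mathbb P(p^2\mid P(n))\le3p^{-2}\Big(1+\frac n{2H}\Big)^J.$$
For large $x$ we have $1+n/(2H)\le n^\gamma$, with $\gamma=1/10$ in case (i) and $\gamma=1/2-\varepsilon/4$ in case (ii). The total probability is thus $\ll x^{1+\gamma}Y^{2\gamma-1}=o(1)$.

*Claim 2.* Given $a_1,\dots,a_d$, fewer than $d$ values of $a_0$ make $P$ inseparable. The probability that a prime $p>Y$ divides both $a_0$ and $a_d$ is $O(1/Y)$. Exclude these two events. Then $\rho_P(p^2)\le dp$ for all $p>Y$. Also $\rho_P(p^2)\le d$ unless $p$ is one of the $O(d\log H)$ prime factors of $\operatorname{Res}(P,P')$. So the sum over $p$ is $O(d^2\log H/Y)$, which suffices.

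*Claim 3.* By (2.2), it suffices to bound the expectation for $\tilde P$, using (3.1). For $R\in\mathcal R_0$ and $x^{1/5}<n\le x$, we have $R(n)\ne0$, since $n$ exceeds the height of $R$. By (2.1),
$$\eta^{\deg R}(k^2,R(n))\le\eta^{\deg R}|R(n)|^{1/2}(k,R(n))\ll h\,(k,R(n)).$$
As $\sum_{k>y}(k,N)/k^2\le2\tau(N)/y$ for $N\ge1$, the first part has expectation $\ll x^{1+\kappa}/y=x^{1/4-2\kappa}$.

The mean of $(k^2,R(\nu))$ over $\nu\bmod k^2$ is at most $\tau(k^2)$ for linear $R$, and at most $k^{1+o(1)}$ in general. So the second part has expectation $\ll x^{1+\kappa}(y^{-1}+\eta^2)=o(x^{1/4})$. $\square$

## 4. Transferring second moments

For a polynomial $F$, put $\xi_k(\nu;F)=\prod_{p\mid k}(1_{p^2\mid F(\nu)}-p^{-2})$. For a real array $v=(v_k(\nu))$, put
$$S(v;F)=x^{-1/4}\sum_{k\le y}\ \sum_{\nu\bmod k^2}v_k(\nu)\xi_k(\nu;F).$$
We have $1_{k^2\mid F(\nu)}=\sum_{a\mid k}(a/k)^2\xi_a(\nu;F)$, and summing $\Delta_k$ over a class modulo $a^2$ gives $\Delta_a$. So Lemma 5 says that
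$$X-S(v^0;P)\to0\text{ in probability},\qquad v_k^0=c_k(y)\Delta_k,\tag{4.1}$$
where
$$c_k(y)=\mu(k)\sum_{b\le y/k,\ (b,k)=1}\frac{\mu(b)}{b^2}=c_k+O(k/y),\qquad c_k=\mu(k)\prod_{p\nmid k}(1-p^{-2}).$$

For $F=G$, the variables $\xi_p(\nu)$ have mean zero and are independent for distinct primes. For every $d\ge1$, averaging over the two lowest coefficients gives
$$\mathbb E\,\xi_p(\nu)\xi_p(\nu')=p^{-4}\big((p^2,\nu-\nu')-1\big).$$
It follows that the variables $U_k(\sigma)=\sum_{\nu\bmod k^2}\xi_k(\nu;G)e(-\sigma\nu)$, for $\sigma\in k^{-2}\mathbb Z/\mathbb Z$, are pairwise orthogonal, with
$$\mathbb E|U_k(\ell/k^2)|^2=\prod_{p\mid k}\Big(1-\frac1p\Big)(1+1_{p\mid\ell})\le\tau((k,\ell)).\tag{4.2}$$
By Parseval,
$$\mathbb E\,S(v;G)^2\le x^{-1/2}\sum_{k\le y}\frac{\tau(k)}{k^2}\sum_\nu v_k(\nu)^2.\tag{4.3}$$

Let $x_k=\min(x,k^2)$. For $1\le\nu\le k^2$ put $g_k(\nu)=1_{\nu\le x}+x_k/k^2$. Note that $|v_k^0|\ll g_k$.

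**Lemma 6.** *If $|u_k(\nu)|\ll g_k(\nu)$, then $\mathbb E|S(u;\tilde P)|\le\|S(u;G)\|_2+o(1)$.*

*Proof.* Put $Q=x^{1/4+2\kappa}$. Call $(k,\nu)$ *exceptional* if $(k^2,R(\nu))>Q^{\deg R}$ for some $R\in\mathcal R_0$. Let $u'$ be the restriction of $u$ to the exceptional pairs. Since $\eta Q^2=o(1)$, Lemma 4(b), or uniformity in case (i), gives
$$\|S(u-u';\tilde P)\|_2=\|S(u-u';G)\|_2.$$
It remains to show that $\|S(u';G)\|_2$ and $\mathbb E|S(u';\tilde P)|$ tend to zero.

For $a\mid k^2$, a class modulo $a$ has $g_k$-mass at most $2x_k/a+1$. Since $k\le x_k$, (2.4) gives
$$\sum_\nu g_k(\nu)(k,R(\nu))\le x^{o(1)}x_k.\tag{4.4}$$
If $\deg R\ge2$, the pairs made exceptional by $R$ have $(k,R(\nu))>Q$. For a given $k$, their mass is therefore at most $x^{o(1)}x_k/Q$. If $R$ is linear, their mass is at most $\tau(k^2)(2x_k/Q+1)$. As $\sum_kx_k/k^2\ll\sqrt x$, we obtain
$$\sum_{(k,\nu)\text{ exceptional}}\tau(k)g_k(\nu)/k^2\ll x^{1/4-\kappa}.\tag{4.5}$$
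By (4.3), $\|S(u';G)\|_2\to0$.

For uniform $F(\nu)\bmod k^2$, the mean of $|\xi_k(\nu;F)|$ is at most $\tau(k)/k^2$. So (3.1) gives
$$\mathbb E|\xi_k(\nu;\tilde P)|\ll\frac{\tau(k)}{k^2}\Big(1+\sum_{R\in\mathcal R_0}\eta^{\deg R}(k^2,R(\nu))\Big).$$
Multiply by $g_k(\nu)$ and sum over the exceptional pairs. The term $1$ is covered by (4.5). In the other terms, extend the sum to all pairs.

A linear $R$ contributes at most $x^{o(1)}\eta y$, because $\sum_\nu g_k(\nu)(k^2,R(\nu))\le3\tau(k^2)k^2$. Any other $R$ contributes at most $x^{1+o(1)}\eta^2$, by (4.4). By (2.1), these terms total $\ll x^\kappa(\eta y+x\eta^2)=o(x^{1/4})$. $\square$

## 5. The local model

Everything in this section is uniform in $d\ge1$.

### 5.1 Local facts

A simple root modulo $p$ has one lift to $Z_p$. A multiple root has either no lifts or $p$ lifts. Thus, if $\sigma$ has exact denominator $p^2$, only lifts of simple roots contribute to $T_p(\sigma)$, and $|T_p(\sigma)|\le N_p$.

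We have $\mathbb EN_p=1-1/p$. Also $N_p\le d$, and the values of $G$ at $j\le d$ distinct points modulo $p$ are independent and uniform. Hence $\mathbb E\binom{N_p}j\le1/j!$ for all $j$, and so
$$\mathbb EN_p^r\ll_r1.\tag{5.1}$$
Note that $U_p(0)=|Z_p|-1$, and that $U_p(\sigma)=T_p(\sigma)$ for $\sigma\ne0$.

These facts and (4.2) give $\mathbb EM_p\le1$ for $p\nmid a$, and $\mathbb EM_p\le2$ for $p\mid a$. The partial products in (1.1) are therefore eventually a nonnegative supermartingale. They converge almost surely, to a limit of mean at most $\tau(a)$. So the series (1.1) converges almost surely and in $L^1$.

### 5.2 The relevant frequencies

Put $W(\sigma)=\sum_n\varphi_ne(n\sigma)$ and $\hat\varphi(s)=\int\varphi(t)e(st)\,dt$. Then $W(\sigma)\ll\min(x,\|\sigma\|^{-1})$, and $W(s/x)/x\to\hat\varphi(s)$ uniformly for bounded $s$. Fourier inversion gives
$$\Delta_k(\nu)=k^{-2}\sum_{0\ne\sigma\in k^{-2}\mathbb Z/\mathbb Z}W(\sigma)e(-\sigma\nu).$$

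Fix $L\ge2$. Let $\Sigma$ be the set of reduced fractions $\sigma=\lambda/(ab^2)$ with
$$ab\text{ squarefree},\qquad1\le|\lambda|,a\le L,\qquad1/L\le x|\sigma|\le L.$$
Let $\mathcal I$ be the set of pairs $(k,\sigma)$ with $\sigma\in\Sigma$ and $k=abc$ squarefree, where $c$ has no prime factor above $L$. Define
$$v_k^L(\nu)=c_kk^{-2}\sum_{\sigma:\,(k,\sigma)\in\mathcal I}W(\sigma)e(-\sigma\nu).$$
This array is real, is $O_L(1)$, and is supported on $k\asymp_L\sqrt x$. Hence $|v_k^L|\ll_Lg_k$.

The set $\mathcal I$ contains every $(k,\ell/k^2)$ with $1\le|\ell|\le L$ and $1/L\le x|\ell|/k^2\le L$. For each $\ell\ne0$,
$$\sum_k\min(x/k^2,1/|\ell|)^2\ll\sqrt x\,|\ell|^{-3/2}.$$
Restricting this sum to $x|\ell|/k^2\notin[1/L,L]$ gains a factor $L^{-1/2}$. Orthogonality and (4.2) now give
$$\|S(v^0;G)\|_2\ll1,\qquad\limsup\|S(v^0-v^L;G)\|_2\ll L^{-1/6},\tag{5.2}$$
with constants depending only on $\varphi$.

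Let $\delta_p^L=\delta_p$ for $p\le L$, and $\delta_p^L=1-p^{-2}$ for $p>L$. Write $\sigma_p$ for the $p$-primary component of $\sigma$ in $\mathbb Q/\mathbb Z$. Factoring $U_k$ over primes and summing over $c$ gives $S(v^L;G)=x^{-1/4}\sum_{\sigma\in\Sigma}A(\sigma)$, where
$$A(\sigma)=W(\sigma)\frac{\mu(ab)}{(ab)^2}\prod_{p\mid ab}T_p(\sigma_p)\prod_{p\nmid ab}\delta_p^L.$$
We have $A(-\sigma)=\overline{A(\sigma)}$. By (5.1), $\|A(\sigma)\|_r\le x^{o(1)}$ for each fixed $r$.

### 5.3 The variance

Let $M_p^L$ be $M_p$ with $\delta_p^L$ in place of $\delta_p$. Put
$$I_L=\int_{1/L}^Ls^{1/2}|\hat\varphi(s)|^2ds,\qquad V_L=I_L\sum_{\lambda,a\le L}\lambda^{-3/2}a^{-5/2}\prod_pM_p^L(\lambda,a),$$
with $\lambda,a$ as in (1.1). Let $V_{L,w}$ be the same expression with the product restricted to $p\le w$. It is a function of $(Z_p)_{p\le w}$, and this function does not depend on $d$. Put $\varsigma^2=\operatorname{Var}\sum_i\beta_iB(t_i)$.

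**Lemma 7.** *For each fixed $r$, uniformly in $d$:*

*(a) $\|V_{L,w}-V_L\|_r\to0$ as $w\to\infty$, and $\|V_L\|_r\ll_{L,r}1$;*

*(b) $\big\|x^{-1/2}\sum_{\sigma\in\Sigma}|A(\sigma)|^2-V_L\big\|_r\to0$ as $x\to\infty$;*

*(c) $\|V_L-\varsigma^2C(G)\|_1\to0$ as $L\to\infty$.*

*Proof.* Fix $\lambda,a\le L$. For $b\ge1$, put $\sigma=\lambda/(ab^2)$ and $f(b)=\prod_pf_p(b)$. Here $f_p(b)=0$ if $p^2\mid b$ or $p\mid(b,a\lambda)$. Otherwise $f_p(b)=|T_p(\sigma_p)|^2$ if $p\mid ab$, and $f_p(b)=(\delta_p^L)^2$ if $p\nmid ab$.

The function $f_p$ has period $p^3$, and its mean over a period is $M_p^L(\lambda,a)$. The only point needing a check is that, for a unit $c$, the mean of $|T_p(cu^2/p^2)|^2$ over units $u\bmod p^2$ is $N_p$. Expand the square. Lifts of distinct simple roots differ by a unit, so the off-diagonal terms are means of $e(c'u^2/p^2)$ with $p\nmid c'$. These vanish for odd $p$, by the shifts $u\mapsto u+pj$. For $p=2$ they cancel in conjugate pairs.

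For $p>L$, the variable $f_p(b)$ is deterministic unless $p\,\|\,b$. Its expectation is $(1-p^{-2})^2$ if $p\nmid b$, is $1-1/p$ if $p\,\|\,b$, and is $0$ otherwise. By independence and (5.1),
$$\mathbb E\prod_{i\le r}f(b_i)\ll\prod_{i<j}O_r(1)^{\omega((b_i,b_j))}\ll\max_{i<j}(b_i,b_j)^{1/2}\qquad(r\ge2).\tag{5.3}$$
So $\bar f_K=K^{-1}\sum_{b\le K}f(b)$ is bounded in every $L^r$.

The same bound holds for $f_{\le w}=\prod_{p\le w}f_p$, uniformly in $w\ge L$. By periodicity, the average of $f_{\le w}$ over $b\le K$ is $\Pi_w+O_w(1/K)$, where $\Pi_w=\prod_{p\le w}M_p^L$. In particular the $\Pi_w$ are bounded in every $L^r$.

Let $f^w(b)$ be the conditional expectation of $f(b)$ given $(Z_p)_{p\le w}$. Then
$$\mathbb E|f^w(b)-f_{\le w}(b)|\ll\sum_{p>w}\big(p^{-2}+p^{-1}1_{p\mid b}+1_{p^2\mid b}\big),$$
and the right side has average $O(1/w)$ over $b\le K$. If $(b,b')\le w$, then $f(b)$ and $f(b')$ are conditionally independent. Hence (5.3) gives
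$$\Big\|\frac1K\sum_{b\le K}(f-f^w)(b)\Big\|_2^2\ll\frac1{K^2}\sum_{\substack{b,b'\le K\\(b,b')>w}}(b,b')^{1/2}\ll w^{-1/2}.$$
Thus $\|\bar f_K-\Pi_w\|_1\ll w^{-1/4}+O_w(1/K)$. Letting $K\to\infty$ gives $\|\Pi_w-\Pi_{w'}\|_1\ll w^{-1/4}$ for $w'>w$.

So $\Pi_w$ and $\bar f_K$ both converge in $L^1$ to $\prod_pM_p^L$, uniformly in $d$. The moment bounds upgrade this to every $L^r$. This proves (a).

For (b), write $s=x\lambda/(ab^2)$. Then
$$x^{-1/2}\sum_\sigma|A(\sigma)|^2=2x^{-1/2}\sum_{\lambda,a\le L}(\lambda a)^{-2}\sum_{b:\,1/L\le s\le L}\big(s^2|\hat\varphi(s)|^2+o(1)\big)f(b).$$
Partial summation, with $|db|=\frac12(x\lambda/a)^{1/2}s^{-3/2}ds$, gives (b).

For (c), we have $M_p=M_p^L$ for $p\le L$, and $\mathbb E|M_p-M_p^L|\le4p^{-2}$ otherwise. Telescoping, independence and Fatou's lemma give
$$\mathbb E\Big|\prod_pM_p-\prod_pM_p^L\Big|\ll\tau(a)/L.$$
Hence $V_L\to\pi I_\infty C(G)$ in $L^1$. For $\varphi=1_{(t,t']}$, the identity $\int_0^\infty u^{-3/2}\sin^2u\,du=\sqrt\pi$ gives $\pi I_\infty=|t'-t|^{1/2}$. By polarization, $\pi I_\infty=\varsigma^2$ in general. $\square$

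### 5.4 Gaussian moments

**Lemma 8.** *Fix $L,j,q$. Uniformly for functions $\Phi$ of $G\bmod q$ with $|\Phi|\le1$,*
$$\mathbb E\big[\Phi\,S(v^L;G)^j\big]=\mu_j\,\mathbb E\big[\Phi\,V_L^{j/2}\big]+o(1).$$

*Proof.* Put $K=\sqrt x$, so that $|\Sigma|\ll K$. The substitution $G(t)\mapsto G(t+q)$ preserves $\Phi$ and the law of $G$, and multiplies $A(\sigma)$ by $e(q\sigma)$. So $\mathbb E[\Phi\prod_iA(\sigma_i)]=0$ unless $q\sum\sigma_i\in\mathbb Z$. For large $x$, this forces $\sum\sigma_i=0$.

We claim that, for $r\ge1$, the zero-sum tuples in $\Sigma^r$ with no two opposite entries number $O(K^{r/2-c})$, for some $c=c(r)>0$.

Write $\sigma_i=\gamma_i/b_i'^2$, where $b_i'\asymp K$ is the product of the primes above $L$ dividing $b_i$. The rational $\gamma_i$ has $O(1)$ possible values, which we fix, and it is a unit at all primes above $L$. For nonempty $I\subset\{1,\dots,r\}$, let $b_I$ be the product of the primes dividing exactly those $b_i'$ with $i\in I$. The zero sum forces $b_I=1$ when $|I|=1$.

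Restrict to dyadic ranges $K_I\le b_I<2K_I$ for $|I|\ge2$. Since $\prod K_I^{|I|}\asymp K^r$, the number of choices is
$$\ll\prod_IK_I\ll K^{r/2}\prod_{|I|\ge3}K_I^{-1/2}.$$
Some $I$ has $K_I\gg K^{2^{-r}}$. If $|I|\ge3$, we already have a power saving. If $I=\{i,i'\}$, then $\sigma_i+\sigma_{i'}$ is integral at every prime dividing $b_I$. So $b_I^2$ divides the numerator of
$$\gamma_i(b_i'/b_I)^{-2}+\gamma_{i'}(b_{i'}'/b_I)^{-2}.$$
This number is nonzero, has numerator $K^{O(1)}$, and is determined by the other $b_{I'}$. Hence $b_I$ has only $K^{o(1)}$ choices instead of $K_I$. The claim follows.

By removing opposite pairs one at a time, we see that all but $O(K^{j/2-c})$ zero-sum $j$-tuples split completely into opposite pairs. Only $O(K^{j/2-1})$ of them split in more than one way. Each tuple contributes at most $x^{o(1)}$, and there are $\mu_j$ pairings. Hence
$$\mathbb E\big[\Phi\,S(v^L;G)^j\big]=\mu_j\,\mathbb E\Big[\Phi\Big(x^{-1/2}\sum_\sigma|A(\sigma)|^2\Big)^{j/2}\Big]+o(1).$$
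Lemma 7 completes the proof. $\square$

## 6. Transferring higher moments

**Lemma 9.** *Fix $L$ and $m\ge2$, and suppose $d\ge100m^2\alpha$. There is an array $v^\flat$, obtained from $v^L$ by setting some entries to zero, with the following properties.*

*(a) $\|S(v^L-v^\flat;G)\|_r\to0$ for every fixed $r$.*

*(b) For fixed $q$, all large $x$, all $j\le m$ and all functions $\Phi$ of the reduction modulo $q$,*
$$\mathbb E\big[\Phi(\tilde P)S(v^\flat;\tilde P)^j\big]=\mathbb E\big[\Phi(G)S(v^\flat;G)^j\big].$$

*Proof.* If $\alpha<1/(4m)$, take $v^\flat=v^L$. The moduli $qk_1^2\cdots k_j^2\ll x^m$ are then below $H^{1/2}$.

Otherwise put $D=\lceil40m^2\alpha\rceil$ and $h=H^{1/(16m)}$. Then $m\le D\le d/2$, and $h^D\ge x^{2m}$ for large $x$. Call $(k,\nu)$ *bad* if
$$(k,R(\nu))>H^{\deg R/(4m)}\quad\text{for some }R\in\mathcal R(D,h).$$
Obtain $v^\flat$ by setting the bad entries to zero.

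Take at most $m$ pairs $(k_i,\nu_i)$ in the support of $v^\flat$, and put $q_i=k_i^2$ and $n_i=\nu_i$. Then $\prod q_i\le h^D$ and $\Gamma_R\le(\eta H^{1/2})^{\deg R}=o(1)$. So Lemma 4(b) proves (b).

For (a), put $u=v^L-v^\flat$. There are $O(h^{r+1})=O(H^{r/(8m)})$ polynomials of degree $r$ in $\mathcal R(D,h)$. By (2.4) and Markov's inequality, for each $k$ the proportion of bad $\nu$ is at most $H^{-1/(8m)+o(1)}$. So (4.3) gives $\|S(u;G)\|_2\le x^{-c}$ for some $c>0$. By Hölder's inequality, it now suffices to show that $\|S(u;G)\|_r\le x^{o(1)}$ for every even $r$.

Put $Y_k=\sum_\nu u_k(\nu)\xi_k(\nu;G)$, and let $p\mid k$ with $p>L$. Badness depends only on $\nu\bmod k$, and every frequency $\ell/k^2$ in $v_k^L$ has $p\nmid\ell$. Therefore
$$\sum_{i\bmod p}u_k(\nu+ik^2/p)=0.$$
Now $\xi_p$ differs from the indicator of the $N_p$ lifted simple roots by a function of period $p$. So in $Y_k$ we may replace $\xi_p$ by that indicator, for each such $p$ in turn. This gives $|Y_k|\ll_L\prod_{p\mid k,\,p>L}N_p$. By (5.1), $\|Y_k\|_r\le x^{o(1)}$.

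Finally, $\mathbb E\,Y_{k_1}\cdots Y_{k_r}=0$ unless $k_1\cdots k_r$ is squarefull. There are at most $x^{r/4+o(1)}$ such tuples with all $k_i\ll\sqrt x$. This gives the required bound. $\square$

## 7. Proofs of the main results

### Proof of Theorem 1

By enlarging $c_\varepsilon$, we may assume $\theta\le1/(100d_0)$. If $d$ is constant, then $\alpha/d\le\theta$; otherwise $d\to\infty$. In either case one of the two cases of §3 eventually holds.

If $\theta>0$, let $m$ be the largest even integer at most $(100\theta)^{-1/2}$. If $\theta=0$, let $m\ge4$ be any even integer. Then $m\ge4$, and eventually $d\ge100m^2\alpha$.

Fix $L$ and put $X_L=S(v^\flat;\tilde P)$. We first show that, for every $z\ne0$,
$$\limsup\big|\mathbb P(\tilde P\in\mathcal A,\ X_L\le z)-\mathbb P(G\in\mathcal A,\ \sqrt{V_L}\,\mathcal N\le z)\big|\ll m^{-1/2},\tag{7.1}$$
with an absolute constant.

For a polynomial $F$, put $\Psi(F)=(1_{F\in\mathcal A},(Z_p(F))_p)$. This lies in a countable product of finite sets that does not depend on $d$. By Lemmas 8 and 9, $\mathbb EX_L^m$ is bounded. So we may pass to a subsequence along which $(\Psi(\tilde P),X_L)$ converges in law, say to $(\Psi,X_*)$. Since $\tilde P$ is eventually uniform to any fixed modulus, $\Psi(G)$ also converges in law to $\Psi$.

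By Lemma 7(a), the variables $V_{L,w}(\Psi)$ converge in every $L^r$ as $w\to\infty$. Call the limit $V_*$; it is a function of $\Psi$. By the uniformity in that lemma, $(\Psi(G),V_L)$ converges in law to $(\Psi,V_*)$.

Lemmas 8 and 9, with uniform integrability, give
$$\mathbb E[\Phi(\Psi)X_*^j]=\mu_j\mathbb E[\Phi(\Psi)V_*^{j/2}]\qquad(j<m)$$
for every $\Phi$ depending on finitely many coordinates. Therefore, almost surely,
$$\mathbb E[X_*^j\mid\Psi]=\mu_jV_*^{j/2}\qquad(j<m).$$

Where $V_*=0$, this forces $X_*=0$. Elsewhere, let $\phi$ be the conditional characteristic function of $X_*/\sqrt{V_*}$, and put $2n=m-2$. Taylor's theorem gives
$$|\phi(t)-e^{-t^2/2}|\le\frac{2\mu_{2n}t^{2n}}{(2n)!}=\frac{2(t^2/2)^n}{n!}.$$
By Esseen's smoothing inequality, for any $T>0$ the Kolmogorov distance from the standard normal law is
$$\ll\frac1T+\int_0^T|\phi(t)-e^{-t^2/2}|\,\frac{dt}t.$$
With $T=\sqrt{n/3}$, this is $O(m^{-1/2})$. Integrate over $\Psi$ and apply the portmanteau theorem. Since $\sqrt{V_*}\,\mathcal N$ has no atom at $z\ne0$, we obtain (7.1).

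By (2.2), we can couple $P$ and $\tilde P$ so that they agree with probability $1-o(1)$. By (4.1), $X-X_L$ then differs from $S(v^0-v^\flat;\tilde P)$ by a quantity tending to zero in probability. Lemma 6, (5.2) and Lemma 9(a) give
$$\limsup\mathbb P(|X-X_L|>\delta)\ll_\varphi\delta^{-1}L^{-1/6}\qquad(\delta>0).$$
Apply (7.1) at $z\pm\delta$, with $\delta<|z|/2$. The function $(v,z')\mapsto\mathbb P(\sqrt v\,\mathcal N\le z')$ is uniformly continuous for $v\ge0$ and $|z'-z|\le|z|/2$. Let $L\to\infty$, using Lemma 7(c), and then let $\delta\to0$. This gives
$$\limsup\big|\mathbb P(P\in\mathcal A,\ X\le z)-\mathbb P(G\in\mathcal A,\ \varsigma\sqrt{C(G)}\,\mathcal N\le z)\big|\ll m^{-1/2}.$$
The same argument applies to the statistic in Theorem 1, which is $X+o(1)$. If $\theta>0$, then $m^{-1/2}\ll\theta^{1/4}$. If $\theta=0$, let $m\to\infty$. $\square$

### Proof of Corollary 2

Take $\varphi=1_{(0,1]}$. By Lemma 7, $C(G_d)$ is approximated in $L^1$ by the variables $V_{L,w}$, uniformly in $d$. For $d\ge p^2$, the polynomial $G$ induces a uniformly random polynomial function modulo $p^2$. So the law of $V_{L,w}$ is independent of $d$ once $d\ge w^2$.

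It follows that $C(G_d)$ converges in law, together with its mean, to some $C_\infty$. The convergence in (a) now follows from Theorem 1 with $\theta=0$ and the Cramér–Wold device.

By (4.2), $\mathbb E\delta_p^2=(1-p^{-2})^2+2(1-1/p)p^{-4}$. The $L^1$ approximations allow us to take expectations factor by factor in (1.1). For every $d$ this gives
$$\mathbb E\,C(G_d)=\frac{\zeta(3/2)}\pi\prod_p\Big(1-\frac1p\Big)^2\Big(1+\frac2p-\frac1{p^2}+\frac1{p^{5/2}}-\frac1{p^3}\Big)>0,$$
which is Sofos's constant $\gamma_0$.

On the other hand, $C(G_d)=0$ when $Z_2=\mathbb Z/4\mathbb Z$, an event of probability at least $4^{-4}$. So the mixture has an atom at zero without being degenerate, both for finite $d$ and in the limit. It is therefore not Gaussian.

Part (b) follows from (2.2), (4.1), Lemma 6 with $u=v^0$, and (5.2). $\square$
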